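\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{float}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\DC}{\textnormal{\textsc{Drifting-Classes}}}
\newcommand{\LC}{\textnormal{\textsc{Layered-Classes}}}
\newcommand{\ind}{\mathbf{1}}

\title{\bf Deterministic Truthful Cake Cutting:\\ Few Breakpoints and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider deterministic strategyproof mechanisms that divide a cake among $n$ agents with private piecewise-constant valuations, and may leave part of it unallocated. Bu, Song and Tao proved that, already for two agents, no such mechanism is proportional. They asked whether every agent can be guaranteed a constant fraction of her proportional share, or at least a positive value. We answer the second question affirmatively, and the first up to a factor that grows arbitrarily slowly. For every non-increasing function $\varphi$ with values in $(0,1)$ that tends to zero, we design a mechanism that gives each agent at least a $\varphi(k)$ fraction of her proportional share, where $k$ is the number of reported breakpoints. In particular, for any $k$ and $\varepsilon>0$, there is a strategyproof mechanism that is $(1-\varepsilon)$-proportional and $(1-\varepsilon)$-envy-free on all profiles with at most $k$ breakpoints, wherever these lie. For two agents, we show that $\varepsilon=0$ is impossible even with four breakpoints. Beyond piecewise-constant valuations, we guarantee every agent with a Riemann-integrable density a positive value that depends only on her own valuation. Whether a fraction independent of $k$ is achievable remains open.
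\end{abstract}

\section{Introduction}
\label{sec:intro}
Cake cutting models the division of a heterogeneous resource, such as land or time, among agents who value its parts differently. Its most basic fairness requirement, due to \citet{steinhaus}, is \emph{proportionality}: each of the $n$ agents should receive at least a $1/n$ fraction of her value for the whole cake. Proportional allocations are easy to find when the valuations are known. When they have to be elicited, we would also like the mechanism to be \emph{strategyproof}, so that an honest report is always a best one. If the two requirements conflict, then, in the spirit of approximate mechanism design without money~\citep{PT}, we can insist on strategyproofness and ask what fraction of the proportional share can be guaranteed.

We work with deterministic mechanisms to which the agents reveal \emph{piecewise-constant} value densities. Both the values and the breakpoints are private, and the mechanism may discard cake. \citet{CLPP} gave a strategyproof, proportional and envy-free mechanism for the special case of piecewise-uniform densities, and asked whether one exists for piecewise-constant densities. A decade later, \citet{BST} showed that it does not: for two agents, even $0.974031$ of the proportional share is out of reach. They left two questions about weaker guarantees: \emph{Can a strategyproof mechanism guarantee some constant fraction of the proportional share? Can it at least guarantee every agent a positive value?} The second question is non-trivial because an agent may care only about a tiny interval. A division that ignores the reports can miss this interval, while a division that follows the reported breakpoints invites the agents to move them.

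We settle the second question for every number of agents. For the first, we obtain a guarantee that starts arbitrarily close to $1$ and decays as slowly as desired with the number of breakpoints. Table~\ref{tab:results} lists the bounds.

\subsection{Our Contribution}

\begin{table}[t]
\centering
\small
\begin{tabular}{lcc}
\toprule
Valuations & Impossible ($n=2$) & Achievable (any $n$) \\
\midrule
At most $k$ breakpoints, $k\ge4$ fixed & $1$ (Thm.~\ref{thm:lower}) & $1-\varepsilon$ (Cor.~\ref{cor:bounded}) \\
All piecewise-constant & $0.974031$ \citep{BST} & any $\varphi(k)\to0$ (Thm.~\ref{thm:main}) \\
Riemann-integrable & $0.974031$ \citep{BST} & positive (Thm.~\ref{thm:general}) \\
\bottomrule
\end{tabular}
\caption{Fractions of the proportional share that deterministic strategyproof mechanisms can and cannot guarantee. In the second row, $k$ is the number of breakpoints of the profile, and $\varphi$ is non-increasing with values in $(0,1)$. In the last row, the fraction depends on the agent's own valuation.}
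\label{tab:results}
\end{table}

Our main result is the \DC{} mechanism (Section~\ref{sec:pc}). It is parametrized by any non-increasing function $\varphi$ with values in $(0,1)$ that tends to zero; for example, $1/\varphi$ may grow like the inverse Ackermann function. The mechanism is strategyproof over all piecewise-constant reports. On a profile with $k$ breakpoints, every agent has value at least $\varphi(k)/n$ for her own piece, and at most $1/n$ for the piece of anyone else. These bounds do not depend on the positions of the breakpoints or on the range of the densities.

The starting point is an idea that \citet{KV} used in a different problem, that of placing two heterogeneous facilities at distinct nodes of a graph. They split the nodes in advance into disjoint domains (the parity classes, if the graph is a line), and optimize each facility separately inside its own domain. Disjointness rules out collisions, separate optimization gives strategyproofness, and little is lost because each domain has a node near every location. On a cake, the parity classes become the residue classes of a fine grid. No single grid suffices, since an agent's value may lie inside one cell. We therefore fix disjoint classes for every scale, and let them change only slightly from one scale to the next. Each agent chooses the scale at which she is served in each part of the cake. Agents that choose similar scales cannot collide. An agent chooses a much finer scale than another only next to one of her own breakpoints, and these few places are removed from the other agent's domain.

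We complement this with an impossibility result (Section~\ref{sec:lower}): for two agents, exact proportionality is incompatible with strategyproofness on profiles with at most four breakpoints. Hence, for two agents and every fixed bound $k\ge4$, the achievable fractions are exactly those smaller than $1$.

We then turn to arbitrary Riemann-integrable densities (Section~\ref{sec:general}). The \LC{} mechanism uses residue classes that become sparser as the scale becomes finer, and gives priority to the finer ones. It is strategyproof, makes finitely many cuts, and gives each agent a positive value, with a lower bound that does not depend on the reports of the others.

We do not obtain a constant fraction on the unrestricted domain. Also, both mechanisms discard cake, as the model of \citet{BST} permits, and may make a very large number of cuts.

\subsection{Related Work}
Deterministic mechanisms that are strategyproof and fair are known for special valuations. These include piecewise-uniform densities~\citep{CLPP}, for which no cake needs to be discarded if there are two agents~\citep{BHS}, and monotone piecewise-constant densities~\citep{BST}. If the possible breakpoints form a known finite set, it suffices to split each resulting interval equally. To our knowledge, no positive guarantee was known for general piecewise-constant densities, even as a function of the number of breakpoints.

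Most other results for this class are negative. \citet{AY} ruled out mechanisms that are strategyproof, proportional and Pareto optimal. \citet{ML} ruled out every constant approximation of proportionality for non-wasteful mechanisms, and for mechanisms that allocate all desired cake in connected pieces. \citet{BCHTW} ruled out proportionality for position-oblivious mechanisms. In the Robertson--Webb query model, \citet{BM} showed that strategyproof protocols cannot guarantee a positive value to all agents; our results show that direct revelation is more powerful in this respect. The closest work is that of \citet{BST}. Their hard instances are built from earlier outputs of the mechanism, so the number of their breakpoints depends on the mechanism. Corollary~\ref{cor:bounded} shows that this dependence is unavoidable for any bound below $1$. Our Theorem~\ref{thm:lower} is a localized version of their six-instance argument for exact proportionality.

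Randomization removes the conflict: one can compute a partition that all agents consider equal and assign its parts at random, which is truthful in expectation~\citep{MT,CLPP}. Recent progress on truthful share guarantees for indivisible goods also relies on randomization~\citep{BFM,MTW}.

Besides the idea of \citet{KV}, we use three standard tools. Offering each agent a menu that is independent of her report is the taxation principle~\citep{hammond}. Assigning a point according to the first success in a shared sequence of trials is the correlated sampling method familiar from \citet{KT}; we use the digits of the point in place of random trials. Finally, dyadic partitions that are refined only towards a given set of points are a finite form of the Whitney decomposition.

\section{Model and Preliminaries}
\label{sec:model}
The \emph{cake} is the interval $[0,1)$, and the set of \emph{agents} is $[n]=\{1,\ldots,n\}$, with $n\ge2$. A \emph{piece} is a finite union of intervals of the form $[x,y)$, and $|S|$ denotes the length (Lebesgue measure) of a subset $S$ of the cake. Agent $i$ has a private non-negative \emph{density} $f_i$, and her value for $S$ is $v_i(S)=\int_S f_i$. We normalize so that $v_i([0,1))=1$.

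Except in Section~\ref{sec:general}, densities are \emph{piecewise constant}: the cake can be split into finitely many intervals $[x,y)$ on each of which $f_i$ is constant. The \emph{breakpoints} of $f_i$ are its points of discontinuity in $(0,1)$. The breakpoints of a \emph{profile} $(f_1,\ldots,f_n)$ are the points that are breakpoints of at least one of its densities.

An \emph{allocation} is a tuple $(A_1,\ldots,A_n)$ of pieces. It is \emph{feasible} if the pieces are pairwise disjoint; they need not cover the cake. It is \emph{$\alpha$-proportional} if $v_i(A_i)\ge\alpha/n$ for all $i$, and \emph{$\alpha$-envy-free} if $v_i(A_i)\ge\alpha\cdot v_i(A_j)$ for all $i$ and $j$. A deterministic mechanism $M$ maps each profile to a feasible allocation, and $M_i$ denotes the piece that it gives to agent $i$. The mechanism is \emph{strategyproof} if
\[
v_i\bigl(M_i(f_i,f_{-i})\bigr)\ge v_i\bigl(M_i(f_i',f_{-i})\bigr)
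\]
for every agent $i$, true density $f_i$, alternative report $f_i'$, and reports $f_{-i}$ of the others.

Both of our mechanisms are built from residue classes of nested grids. Let $(N_b)$ and $(Q_b)$ be sequences of positive integers such that $Q_bN_b$ divides $N_{b+1}$ for every $b$. The $b$-th \emph{digit} of a point $x$ of the cake is
\begin{equation}
\label{eq:digit}
a_b(x)=1+\bigl(\lfloor Q_bN_b\,x\rfloor \bmod Q_b\bigr).
\end{equation}
That is, we split the cake into $Q_bN_b$ equal cells and label them cyclically by $1,\ldots,Q_b$. We will always have $Q_b>n$. A digit is \emph{marked} if it is at most $n$, in which case it is the name of an agent.

\begin{lemma}
\label{lem:digits}
The digits have the following properties.
\begin{enumerate}[label=(\roman*)]
\item For a uniformly random point of the cake, the digits are independent, and $a_b$ is uniform on $[Q_b]$.
\item If membership in a measurable set $E$ depends only on $a_b,a_{b+1},\ldots$, then every interval $H$ of the cake satisfies
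\[
|E\cap H|\ge |E|\cdot\frac{\lfloor N_b|H|\rfloor}{N_b},
\]
with equality when $N_b|H|$ is an integer.
\end{enumerate}
\end{lemma}

\begin{proof}
On each interval $[r/N_b,(r+1)/N_b)$ with integer $r$, all digits before $a_b$ are constant and $a_b$ is uniform. This gives (i). For $t\ge b$, the digit $a_t$ is invariant under a shift by $1/N_b$, because $N_b$ divides $N_t$. Hence $E$ has length $|E|/N_b$ inside every interval of length $1/N_b$, which gives (ii).
\end{proof}

\section{Piecewise-Constant Valuations: Every Vanishing Guarantee}
\label{sec:pc}
This section is devoted to the following theorem.

\begin{theorem}
\label{thm:main}
Let $n\ge2$, and let $\varphi:\{0,1,2,\ldots\}\to(0,1)$ be non-increasing with $\lim_{k\to\infty}\varphi(k)=0$. There is a deterministic strategyproof mechanism for piecewise-constant densities whose allocation always satisfies
\[
v_i(A_i)\ge\frac{\varphi(k_i)}{n}
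\qquad\text{and}\qquad
v_i(A_j)\le\frac1n
\qquad\text{for all } i\ne j,
\]
where $k_i$ is the number of distinct breakpoints reported by the agents other than $i$. In particular, the mechanism is $\varphi(k)$-proportional and $\varphi(k)$-envy-free on every profile with at most $k$ breakpoints.
\end{theorem}

\noindent
Taking $\varphi$ equal to $1-\varepsilon$ up to a given bound yields the next statement. Note that the agents are still free to report more breakpoints than the bound.

\begin{corollary}
\label{cor:bounded}
For all $n$, $k$ and $\varepsilon\in(0,1)$, there is a deterministic strategyproof mechanism that always gives every agent a positive value, and is $(1-\varepsilon)$-proportional and $(1-\varepsilon)$-envy-free on all profiles with at most $k$ breakpoints.
\end{corollary}

We construct the fixed classes in Section~\ref{sec:classes}, and define and analyze the mechanism in Section~\ref{sec:mechanism}. In Section~\ref{sec:lower}, we show that the corollary fails for $\varepsilon=0$.

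We need some terminology for dyadic intervals. A \emph{node} of \emph{depth} $d\ge0$ is an interval $[r2^{-d},(r+1)2^{-d})$ with $r\in\{0,\ldots,2^d-1\}$. Its two halves are its \emph{children}, and the whole cake is the \emph{root}. Any two nodes are nested or disjoint. A \emph{dyadic partition} of a node is a partition of it into finitely many nodes. Agent $i$ \emph{cuts} a node if a breakpoint of her report lies in its interior; otherwise, her reported density is constant on the node. An agent that cuts a node also cuts all its ancestors.

\subsection{The Fixed Classes}
\label{sec:classes}
Everything in this subsection depends only on $n$ and $\varphi$. Since $\varphi(0)<1$, we can fix an integer $q\ge2$ such that $\eta=1/q$ satisfies $(1-\eta)^4\ge\varphi(0)$. Fix also an integer $m\ge1$ with $(1-\eta)^m\le\eta$. For each $k\ge0$, let $h(k)$ be the smallest non-negative integer such that
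\begin{equation}
\label{eq:h}
4k\cdot2^{-h(k)}\le\eta\cdot\frac{\varphi(k)}{n}.
\end{equation}

We group the depths $0,1,2,\ldots$ into consecutive \emph{blocks}, numbered $0,1,2,\ldots$. The number $\ell_b$ of depths in block $b$ is the smallest positive integer such that
\begin{equation}
\label{eq:blocks}
\ell_b>h(k)\quad\text{for every $k$ with }\varphi(k)>(1-\eta)^{b+4}.
\end{equation}
There are finitely many such $k$ because $\varphi$ tends to zero; this is the only use of that assumption. Let $\beta(d)$ be the number of the block that contains depth $d$. The blocks are long enough that moving down by $h(k)$ levels crosses only a few of them.

\begin{lemma}
\label{lem:blocks}
For all $d,k\ge0$, the number $t=\beta(d+h(k))-\beta(d)$ satisfies $(1-\eta)^{t+3}\ge\varphi(k)$.
\end{lemma}

\begin{proof}
If $t\le1$, then $(1-\eta)^{t+3}\ge\varphi(0)\ge\varphi(k)$. If $t\ge2$, then block $b=\beta(d)+t-1$ lies strictly between the depths $d$ and $d+h(k)$, and so $\ell_b\le h(k)$. By \eqref{eq:blocks} and $b\ge t-1$, we get $\varphi(k)\le(1-\eta)^{b+4}\le(1-\eta)^{t+3}$.
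\end{proof}

We associate one digit with each block $b\ge0$, by using \eqref{eq:digit} with
\[
Q_b=nq\qquad\text{and}\qquad N_b=4q\cdot 2^{\ell_0+\cdots+\ell_b}\cdot(nq)^b.
\]
Then $Q_bN_b$ divides $N_{b+1}$, and each digit is marked on an $\eta$ fraction of the cake. Moreover, every node $c$ whose depth is in block $b$ satisfies
\begin{equation}
\label{eq:fine}
N_b|c|\in\mathbb{Z}\qquad\text{and}\qquad\frac1{N_b}\le\frac{\eta|c|}{4}.
\end{equation}

At the scale of block $b$, we think of a point as belonging to the agent named by the first marked digit among $a_b,a_{b+1},\ldots$. Its owner can change between blocks $b$ and $b+1$ only if $a_b$ is marked. The mechanism uses points that keep their owner over a range of blocks. For $b\le b'$ and $i\in[n]$, define the \emph{class}
\[
D_i(b,b')=\bigcup_{s=b'}^{b'+m-1}\bigl\{x:\ a_s(x)=i,\text{ and $a_r(x)$ is unmarked for all $r$ with } b\le r<s\bigr\}.
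\]
This set depends on finitely many digits, and is therefore a piece.

\begin{lemma}
\label{lem:classes}
The classes have the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $i\ne j$ and the ranges $\{b,\ldots,b'\}$ and $\{e,\ldots,e'\}$ intersect, then $D_i(b,b')\cap D_j(e,e')=\varnothing$.
\item $(1-\eta)^{b'-b+1}/n\le|D_i(b,b')|\le1/n$.
\item $D_i(b,b')\subseteq D_i(b',b')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $r$ belong to both ranges. The first marked digit among $a_r,a_{r+1},\ldots$ is equal to $i$ on $D_i(b,b')$ and to $j$ on $D_j(e,e')$. For (ii), the sets in the union are disjoint, so Lemma~\ref{lem:digits}(i) gives
\[
|D_i(b,b')|=\sum_{s=b'}^{b'+m-1}\frac{\eta}{n}(1-\eta)^{s-b}
=\frac{(1-\eta)^{b'-b}\bigl(1-(1-\eta)^m\bigr)}{n},
\]
and the bounds follow from $(1-\eta)^m\le\eta$. Property (iii) is immediate from the definition.
\end{proof}

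\subsection{The \textsc{Drifting-Classes} Mechanism}
\label{sec:mechanism}
Given the reports, set $\gamma_i=\varphi(k_i)/n$ and $h_i=h(k_i)$ for each agent $i$. For a node $c$ of depth $d$, let $Z_i(c)$ be the union of the nodes of depth $d+h_i$ inside $c$ that are cut by some agent other than $i$. The \emph{domain} of agent $i$ at $c$ is the piece
\begin{equation}
\label{eq:domain}
W_i(c)=\Bigl(c\cap D_i\bigl(\beta(d),\beta(d+h_i)\bigr)\Bigr)\setminus Z_i(c).
\end{equation}
Neither $\gamma_i$ nor any domain $W_i(c)$ depends on the report of agent $i$.

The mechanism selects a dyadic partition of the cake for each agent separately. In every node $c$ of her partition, agent $i$ receives a most valuable piece $S_i(c)\subseteq W_i(c)$ of length exactly $\gamma_i|c|$. This piece is obtained by taking the parts of $W_i(c)$ in non-increasing order of her reported density, from left to right in case of ties. The partition is chosen to maximize her total value. Among the maximizers, we select one that is \emph{reduced for $i$}, meaning that agent $i$ cuts the parent of each of its nodes other than the root. Algorithm~\ref{alg:dc} gives the full description.

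\begin{algorithm}[H]
\caption{\DC{}}
\label{alg:dc}
\begin{algorithmic}[1]
\Require Reported piecewise-constant densities $f_1,\ldots,f_n$; a fixed enumeration of the dyadic partitions of the cake
\Ensure A feasible allocation $(A_1,\ldots,A_n)$
\For{$i\in[n]$}
  \State $k_i\gets$ the number of distinct breakpoints of the agents other than $i$
  \State $\gamma_i\gets\varphi(k_i)/n$ and $h_i\gets h(k_i)$
  \State For any node $c$, let $S_i(c)$ denote the best piece of length $\gamma_i|c|$ in $W_i(c)$
  \State $\Pi_i\gets$ the first maximizer $\Pi$ of $\sum_{c\in\Pi}v_i(S_i(c))$ that is reduced for $i$
  \State $A_i\gets\bigcup_{c\in\Pi_i}S_i(c)$
\EndFor
\State \Return $(A_1,\ldots,A_n)$
\end{algorithmic}
\end{algorithm}

We begin by showing that the mechanism is well defined. The first lemma plays the role of the domination property in the work of \citet{KV}: the domain at a node is well represented in every long subinterval of it. With $H=c$, the lemma shows that $S_i(c)$ exists.

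\begin{lemma}
\label{lem:large}
For every agent $i$, node $c$, and interval $H\subseteq c$ with $|H|\ge|c|/4$, we have $|W_i(c)\cap H|>\gamma_i|H|$.
\end{lemma}

\begin{proof}
Let $d$ be the depth of $c$, and write $b=\beta(d)$, $t=\beta(d+h_i)-b$ and $D=D_i(b,b+t)$. By Lemmas~\ref{lem:classes}(ii) and~\ref{lem:blocks},
\[
|D|\ge\frac{(1-\eta)^{t+1}}{n}\ge\frac{\gamma_i}{(1-\eta)^2}.
\]
By \eqref{eq:fine}, $1/N_b\le\eta|H|$. Hence, Lemma~\ref{lem:digits}(ii) gives
\[
|D\cap H|\ge|D|\left(|H|-\frac1{N_b}\right)\ge\frac{\gamma_i|H|}{1-\eta}>(1+\eta)\gamma_i|H|.
\]
Each breakpoint is interior to at most one node of depth $d+h_i$. Thus, by \eqref{eq:h},
\[
|Z_i(c)|\le k_i2^{-h_i}|c|\le4k_i2^{-h_i}|H|\le\eta\gamma_i|H|.
\]
Subtracting the last bound from the previous one proves the lemma.
\end{proof}

There are infinitely many dyadic partitions, so the existence of a best one needs an argument. The next lemma also shows that an agent never needs to refine a node on which her density is constant. This is why the same fraction $\gamma_i$ is used at all nodes, even where the domain has room for more.

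\begin{lemma}
\label{lem:best}
For every agent $i$, the function $\Pi\mapsto\sum_{c\in\Pi}v_i(S_i(c))$ attains a maximum over the dyadic partitions of the cake. The maximum is at least $\gamma_i$, and is attained by a partition that is reduced for $i$.
\end{lemma}

\begin{proof}
Define the \emph{gain} of a node $c$ as $G(c)=v_i(S_i(c))-\gamma_iv_i(c)$, and the gain of a dyadic partition as the sum of the gains of its nodes. The value of a dyadic partition of the cake is $\gamma_i$ plus its gain. If agent $i$ does not cut $c$, then $f_i$ is constant on $c$ and $G(c)=0$. For every node, $|G(c)|\le v_i(c)\le|c|\cdot\max f_i$.

We claim that every node $c$ has a dyadic partition of maximum gain, and that this gain is non-negative. We distinguish cases according to the breakpoints of $f_i$ in the interior of $c$.

\medskip
\noindent
{\bf Case 1: There is no breakpoint.} Then all dyadic partitions of $c$ have gain $0$.

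\medskip
\noindent
{\bf Case 2: There is exactly one breakpoint $y$.} Let $c=c_0\supset c_1\supset\cdots$ be the nodes inside $c$ that have $y$ in their interior. Each $c_r$ belongs to some dyadic partition of $c$. A partition that contains $c_r$ has gain $G(c_r)$, and a partition that contains none of these nodes has gain $0$. If $y$ is a dyadic rational, then the sequence is finite and a partition of the second kind exists, so the claim holds.

Otherwise, the sequence is infinite and $G(c_r)\to0$. The binary expansion of $y$ is not eventually constant, so it has two consecutive different bits arbitrarily far out. Hence, $y$ lies in the middle half of some $c_r$, and splits it into two intervals $H$ and $H'$ of length at least $|c_r|/4$. Name them so that $f_i$ is larger on $H$ than on $H'$. By Lemma~\ref{lem:large}, for a small enough $\delta>0$, the domain $W_i(c_r)$ contains a piece with length $\gamma_i|H|+\delta$ in $H$ and length $\gamma_i|H'|-\delta$ in $H'$. This piece has total length $\gamma_i|c_r|$ and value larger than $\gamma_iv_i(c_r)$, so $G(c_r)>0$. A sequence that tends to zero and has a positive term attains a positive maximum, and the claim follows.

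\medskip
\noindent
{\bf Case 3: There are at least two breakpoints.} All sufficiently deep nodes fall under Cases 1 and 2, so we can use induction towards the root. A dyadic partition of $c$ is either $\{c\}$ or the union of dyadic partitions of its two children. The maximum gain is therefore attained, and is the larger of $G(c)$ and the sum of the two non-negative maxima of the children.

\medskip
Applying the claim to the root gives a maximizer of value at least $\gamma_i$. Let $\Pi$ be a maximizer with the fewest nodes, and suppose that it has a node whose parent $c$ is not cut by $i$. Then $\Pi$ partitions $c$ into at least two nodes, all of gain $0$. Replacing them by $c$, which also has gain $0$, gives a maximizer with fewer nodes, a contradiction. Hence $\Pi$ is reduced for $i$.
\end{proof}

Although the agents' pieces are selected separately, they never overlap.

\begin{lemma}
\label{lem:feasible}
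The allocation computed by \DC{} is feasible.
\end{lemma}

\begin{proof}
Each $A_i$ is a finite union of pieces. Let $i\ne j$, $c\in\Pi_i$ and $c'\in\Pi_j$; we show that $W_i(c)\cap W_j(c')=\varnothing$. This is clear if the two nodes are disjoint. Otherwise, by symmetry, we may assume that $c'\subseteq c$. Let $d\le d'$ be the depths of $c$ and $c'$.
\begin{itemize}
\item $d'\le d+h_i$. Then $\beta(d')$ belongs to both $\{\beta(d),\ldots,\beta(d+h_i)\}$ and $\{\beta(d'),\ldots,\beta(d'+h_j)\}$. By Lemma~\ref{lem:classes}(i), the two domains lie in disjoint classes.
\item $d'>d+h_i$. Then $c'$ has a parent of depth at least $d+h_i$, and agent $j$ cuts this parent because $\Pi_j$ is reduced for $j$. She therefore cuts the ancestor of $c'$ at depth $d+h_i$. Thus $c'\subseteq Z_i(c)$, which is disjoint from $W_i(c)$. \qedhere
\end{itemize}
\end{proof}

We now turn to incentives, and then to fairness.

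\begin{lemma}
\label{lem:sp}
\DC{} is strategyproof.
\end{lemma}

\begin{proof}
Fix an agent $i$ and the reports of the others. These determine $\gamma_i$ and all the domains $W_i(c)$. Consider the menu of all pieces $\bigcup_{c\in\Pi}T_c$, where $\Pi$ is a dyadic partition of the cake and each $T_c\subseteq W_i(c)$ is a piece of length $\gamma_i|c|$. Whatever agent $i$ reports, she receives a piece from this menu. If she reports truthfully, then $S_i(c)$ is her best choice of $T_c$ for every node $c$, and $\Pi_i$ is her best choice among all dyadic partitions. She thus receives a most valuable piece of the menu.
\end{proof}

\begin{lemma}
\label{lem:fair}
The allocation computed by \DC{} satisfies $v_i(A_i)\ge\varphi(k_i)/n$ and $v_i(A_j)\le1/n$ for all $i\ne j$.
\end{lemma}

\begin{proof}
The first bound is part of Lemma~\ref{lem:best}. For the second, let $c\in\Pi_j$ have depth $d$, let $b'=\beta(d+h_j)$, and consider a node $e\subseteq c$ of depth $d+h_j$. If agent $i$ cuts $e$, then $e\subseteq Z_j(c)$ and $A_j\cap e=\varnothing$. Otherwise, $f_i$ is constant on $e$. By Lemma~\ref{lem:classes}(iii), $A_j\cap e\subseteq D_j(b',b')$. By \eqref{eq:fine} and Lemmas~\ref{lem:digits}(ii) and~\ref{lem:classes}(ii),
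\[
|D_j(b',b')\cap e|=|D_j(b',b')|\cdot|e|\le|e|/n.
\]
In both cases $v_i(A_j\cap e)\le v_i(e)/n$. The nodes $e$, over all $c\in\Pi_j$, partition the cake, so summing gives $v_i(A_j)\le1/n$.
\end{proof}

Lemmas~\ref{lem:feasible}, \ref{lem:sp} and~\ref{lem:fair} together prove Theorem~\ref{thm:main}.

\subsection{Impossibility of Exact Proportionality}
\label{sec:lower}
We next show that some loss is necessary even when there are very few breakpoints.

\begin{theorem}
\label{thm:lower}
For two agents, no deterministic strategyproof mechanism is $1$-proportional on all profiles of strictly positive densities with at most four breakpoints. This holds even if only such profiles can be reported.
\end{theorem}

The proof follows the six instances of \citet{BST}, but modifies the densities on single intervals rather than on entire allocated pieces. Suppose that such a mechanism $M$ exists. For readability, we do not normalize the densities, with the understanding that their normalizations are reported. We write $g(S)=\int_Sg$, and define the \emph{surplus} of a piece $S$ under $g$ as
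\[
\sigma_g(S)=g(S)-\tfrac12\,g([0,1)).
\]
The surplus is linear in $g$, and proportionality says that each agent's piece has non-negative surplus under her report.

Let $u$ be the density that is identically $1$. On the profile $(u,u)$, both agents receive length exactly $1/2$. Fix an interval $I\subseteq M_1(u,u)$ of positive length.

\begin{lemma}
\label{lem:dip}
Let $g'$ be a positive density with at most four breakpoints that is equal to $1$ outside $I$ and smaller than $1$ on $I$. Then $M_1(u,g')$ has length $1/2$ and contains $I$.
\end{lemma}

\begin{proof}
Agent $1$ receives length at least $1/2$, so agent $2$ receives length at most $1/2$. By reporting $u$, agent $2$ would obtain a piece of length $1/2$ outside $I$, which has value $1/2$ under $g'$. By strategyproofness, $M_2(u,g')$ must then have length $1/2$ and avoid $I$. Agent $1$ must receive its complement.
\end{proof}

Now let $g=u-\frac23\ind_I$ and $f=(u+g)/2$.

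\begin{lemma}
\label{lem:tight}
There is an interval $J\subseteq I$ of positive length such that the density $f^*=f+\frac{4}{|J|}\ind_J$ satisfies $\sigma_g(M_2(f^*,g))=0$.
\end{lemma}

\begin{proof}
Let $(S,T)=M(f',g)$, where $(f',g)$ is any profile of positive densities with at most four breakpoints. An agent $1$ with true density $u$ cannot gain by reporting $f'$, so Lemma~\ref{lem:dip} gives $\sigma_u(S)\le0$. Since $S$ and $T$ are disjoint and $M$ is proportional, we also have $\sigma_g(S)\le-\sigma_g(T)\le0$. As $2\sigma_f=\sigma_u+\sigma_g$, it follows that
\begin{equation}
\label{eq:tight}
\sigma_f(S)\ge0\quad\Longrightarrow\quad\sigma_u(S)=\sigma_g(S)=\sigma_g(T)=0.
\end{equation}

For $f'=f$, the premise holds by proportionality. Since $u-g=\frac23\ind_I$, the conclusion implies that $S_0=M_1(f,g)$ contains exactly half of $I$. Let $J\subseteq S_0\cap I$ be an interval of positive length.

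For $f'=f^*$, strategyproofness for an agent $1$ with true density $f^*$ gives
\[
f(S)+4\ge f^*(S)\ge f^*(S_0)=f(S_0)+4.
\]
Hence $\sigma_f(S)\ge\sigma_f(S_0)\ge0$, and \eqref{eq:tight} yields $\sigma_g(T)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $g^*=g+\frac13\ind_J$ and $(S,T)=M(f^*,g^*)$. All breakpoints of the densities $u,f,g,f^*,g^*$ are among the four endpoints of $I$ and $J$.

An agent $2$ with true density $g$ cannot gain by reporting $g^*$, so Lemma~\ref{lem:tight} gives $\sigma_g(T)\le0$. By proportionality,
\[
0\le\sigma_{g^*}(T)=\sigma_g(T)+\tfrac13\bigl(|T\cap J|-\tfrac12|J|\bigr).
\]
Thus $T$ contains at least half of $J$, and so $f^*(S)\le f([0,1))+2\le3$. However, $g^*$ satisfies the conditions of Lemma~\ref{lem:dip}. By reporting $u$, agent $1$ would receive all of $I$, which has value at least $4$ under $f^*$. This contradicts strategyproofness.
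\end{proof}

\section{General Valuations}
\label{sec:general}
We now allow arbitrary Riemann-integrable densities, while still requiring the allocated pieces to be finite unions of intervals. Such a density need not be constant on any interval, so the argument of Section~\ref{sec:pc} does not apply.

For $w\in(0,1]$, let $L(f,w)$ be the supremum of the lower sums $\sum_H|H|\cdot\inf_Hf$ over all partitions of the cake into intervals $H$ of length at least $w$. By Riemann integrability, $f$ is bounded and $L(f,w)\to1$ as $w\to0$. If $f$ is piecewise constant with steps of length at least $w$, then $L(f,w)=1$.

\begin{theorem}
\label{thm:general}
Let $n\ge2$, and let $\psi:(0,1]\to(0,1/8]$ be non-decreasing with $\lim_{w\to0}\psi(w)=0$. There is a deterministic strategyproof mechanism for Riemann-integrable densities that gives every agent $i$ value at least
\[
\lambda(f_i)=\frac1n\cdot\sup_{w\in(0,1]}\psi(w)\,L(f_i,w)>0.
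\]
\end{theorem}

We use the digits \eqref{eq:digit} with indices $r\ge1$ and new parameters. Set $Q_r=n2^r$, and choose the integers $N_r$ one after the other so that $Q_rN_r$ divides $N_{r+1}$ and
\begin{equation}
\label{eq:psi}
\psi(1/N_r)\le2^{-r-3}.
\end{equation}
The sets $\{x:a_r(x)=i\}$, for $i\in[n]$, are the disjoint classes of \emph{layer} $r$. The \LC{} mechanism serves each agent from one layer. Her \emph{rank} $\rho_i$ is the smallest positive integer such that $2^{-\rho_i}\sup f_i<\lambda(f_i)$; we will see that she never wants a layer beyond it. Her option in layer $r$ is her class, without the points that the others might take in later layers:
\begin{equation}
\label{eq:option}
O_i^r=\bigl\{x:\ a_r(x)=i,\text{ and } a_s(x)\ne j\text{ for all $j\ne i$ and all $s$ with } r<s\le\rho_j\bigr\}.
\end{equation}
She receives her best option among the first $\rho_i$ layers, as shown in Algorithm~\ref{alg:lc}.

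\begin{algorithm}[H]
\caption{\LC{}}
\label{alg:lc}
\begin{algorithmic}[1]
\Require Reported Riemann-integrable densities $f_1,\ldots,f_n$
\Ensure A feasible allocation $(A_1,\ldots,A_n)$
\State Compute the rank $\rho_i$ of every agent $i$
\For{$i\in[n]$}
  \State $r_i\gets$ the smallest maximizer of $v_i(O_i^r)$ over $r\in\{1,\ldots,\rho_i\}$
  \State $A_i\gets O_i^{r_i}$
\EndFor
\State \Return $(A_1,\ldots,A_n)$
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:lc-feasible}
The allocation computed by \LC{} is feasible.
\end{lemma}

\begin{proof}
Each option depends on finitely many digits, and is therefore a piece. Let $i\ne j$ with $r_i\le r_j$. Every $x\in A_j$ has $a_{r_j}(x)=j$. If $r_i=r_j$, then this digit is equal to $i$ on $A_i$. If $r_i<r_j$, then it differs from $j$ on $A_i$ by \eqref{eq:option}, since $r_j\le\rho_j$.
\end{proof}

\begin{lemma}
\label{lem:lc-best}
For every agent $i$, we have $v_i(A_i)=\sup_{r\ge1}v_i(O_i^r)\ge\lambda(f_i)$.
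\end{lemma}

\begin{proof}
Whatever the others report, $O_i^r$ contains the measurable set
\[
K_i^r=\{x:\ a_r(x)=i,\text{ and $a_s(x)$ is unmarked for all } s>r\}.
\]
By Lemma~\ref{lem:digits}(i) and a union bound,
\[
|K_i^r|\ge\frac{2^{-r}}{n}\Bigl(1-\sum_{s>r}2^{-s}\Bigr)\ge\frac{2^{-r-1}}{n}.
\]
Fix $w\in(0,1]$, and let $r$ be the smallest index with $1/N_r\le w$. Then $\psi(w)\le2^{-r-2}$. For $r=1$ this is the assumption $\psi\le1/8$, and for $r>1$ it follows from $w<1/N_{r-1}$ and \eqref{eq:psi}. An interval $H$ of length at least $w$ has $N_r|H|\ge1$, and thus $\lfloor N_r|H|\rfloor\ge N_r|H|/2$. Lemma~\ref{lem:digits}(ii) now gives
\[
|O_i^r\cap H|\ge|K_i^r\cap H|\ge\frac{2^{-r-2}}{n}|H|\ge\frac{\psi(w)}{n}|H|.
\]
Summing over the intervals of a partition shows that $v_i(O_i^r)\ge\psi(w)L(f_i,w)/n$. Since $w$ was arbitrary, $\sup_{r\ge1}v_i(O_i^r)\ge\lambda(f_i)$.

For every $r>\rho_i$, we have $|O_i^r|\le2^{-\rho_i}$, and so $v_i(O_i^r)\le2^{-\rho_i}\sup f_i$. This bound is independent of $r$ and smaller than $\lambda(f_i)$. The supremum is therefore attained among the first $\rho_i$ layers.
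\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Feasibility and the bound on the values are Lemmas~\ref{lem:lc-feasible} and~\ref{lem:lc-best}. The menu $\{O_i^r:r\ge1\}$ depends only on the ranks of the agents other than $i$. Every report of agent $i$ results in a member of this menu, and by Lemma~\ref{lem:lc-best} the truthful report results in a best one. Hence \LC{} is strategyproof.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}
We showed that a deterministic strategyproof mechanism can give every agent a positive value, answering a question of \citet{BST}. For piecewise-constant valuations, the guaranteed fraction of the proportional share can be kept at $1-\varepsilon$ up to any prescribed number of breakpoints, and can decay arbitrarily slowly afterwards. For two agents, the fraction $1$ is impossible with four breakpoints. Both of our mechanisms optimize each agent separately within domains that are built from fixed disjoint classes, one family of classes for each scale.

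The question left open is whether some constant fraction can be guaranteed for all numbers of breakpoints at once. By Corollary~\ref{cor:bounded}, a negative answer would need instances whose number of breakpoints depends on the mechanism. It would also be interesting to determine how many cuts are needed for $(1-\varepsilon)$-proportionality, whether exact envy-freeness can be added to our guarantees, what is achievable when the entire cake must be allocated, and whether Theorem~\ref{thm:lower} extends to three or more agents.

\end{document}
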